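\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rs}{\mathord{\upharpoonright}}
\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\cardb}{\mathfrak{b}}
\newcommand{\cardc}{\mathfrak{c}}
\newcommand{\cardd}{\mathfrak{d}}
\newcommand{\cardp}{\mathfrak{p}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\mcZ}{\mathcal{Z}}
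\newcommand{\mbB}{\mathbb{B}}
\newcommand{\mbL}{\mathbb{L}}
\newcommand{\mbP}{\mathbb{P}}

\begin{document}

\title{All Tukey classes of P-points in one model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that it is consistent with $\cardp=\cardc$, with $\cardc$ arbitrarily large, that the Tukey classes of the P-points of $\beta\omega\setminus\omega$ are exactly the classes of the $\sigma$-directed sets of cofinality $\cardc$. Each of these classes is represented by $2^\cardc$ selective ultrafilters. The special case $\omega_1\times\cardc$ answers two questions of Milovich. We also obtain models of $\cardb=\cardd<\cardc$ in which we determine exactly which directed sets from the ground model are classes of P-points.
\end{abstract}

\maketitle

\section{Tukey classes}

\begin{definition}
A quasiorder $Q$ is \emph{directed} if its finite subsets are bounded above, and \emph{$\sigma$-directed} if its countable subsets are. We write $\cf(Q)$ for the least size of a cofinal subset of $Q$. Products are ordered coordinatewise.
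\end{definition}

\begin{definition}[Tukey~\cite{tukey}]
For directed sets $P$ and $Q$, we write $P\leq_T Q$ if there is a \emph{Tukey map} from $P$ to $Q$, that is, a map under which preimages of bounded sets are bounded. The equivalence relation induced by $\leq_T$ is denoted by $\equiv_T$, and its classes are the \emph{Tukey classes}.
\end{definition}

We use the following standard facts without comment.
\begin{itemize}
\item A directed set is Tukey equivalent to each of its cofinal subsets.
\item Cofinality and $\sigma$-directedness are invariants of Tukey classes.
\item If a monotone map from $Q$ to $P$ has cofinal range, then $P\leq_T Q$.
\item $P\times Q$ is a least upper bound of $P$ and $Q$ with respect to $\leq_T$.
\end{itemize}

\begin{definition}
A partial order $\preceq$ on an ordinal is \emph{standard} if $\alpha\preceq\beta$ implies $\alpha\leq\beta$.
\end{definition}

\begin{lemma}[folklore]\label{LEMstandard}
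Every directed set $Q$ has a cofinal subset isomorphic to a standard partial order on $\cf(Q)$.
\end{lemma}
\begin{proof}
Let $\la c_\alpha\ra_{\alpha<\cf(Q)}$ list a cofinal set, and discard $c_\beta$ whenever $c_\beta\leq c_\alpha$ for some $\alpha<\beta$. The first term lying above a given $q\in Q$ is not discarded. So the remaining terms are cofinal, and their indices therefore have order type $\cf(Q)$.
\end{proof}

\section{P-points}

\begin{definition}
All filters on $\omega$ are assumed to be proper and to contain the cofinite sets. We identify $\omega^*=\beta\omega\setminus\omega$ with the set of maximal such filters. The \emph{class} of a point $\mcU\in\omega^*$ is the Tukey class of $\la\mcU,\supseteq^*\ra$, which is also that of its neighborhood filter in $\omega^*$. A \emph{base} of $\mcU$ is a cofinal suborder of $\la\mcU,\supseteq^*\ra$.

We call $\mcU$ a \emph{P-point} if $\la\mcU,\supseteq^*\ra$ is $\sigma$-directed. Equivalently, every $g\in\omega^\omega$ is constant or finite-to-one on a member of $\mcU$. If ``finite-to-one'' can be replaced by ``injective,'' then $\mcU$ is \emph{selective}.
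\end{definition}

For the cardinals $\cardp$, $\cardb$, and $\cardd$, see~\cite{blass}. By Bell's theorem~\cite{bell}, $\cardp=\cardc$ is Martin's Axiom for $\sigma$-centered posets. It implies that every base of every point of $\omega^*$ has size $\cardc$.

Which directed sets are classes of points of $\omega^*$? Isbell's construction~\cite{isbell} always provides $[\cardc]^{<\omega}$. His problem of whether ZFC provides any other class was solved negatively by Cancino-Manr\'iquez and Zapletal~\cite{cz}. In the other direction, Milovich obtained the following.

\begin{theorem}[Milovich~\cite{milovich}]\label{THMmilovich}
If $\cardp=\cardc$, then $\la[\cardc]^{<\kappa},\subseteq\ra$ is the class of a point of $\omega^*$ for each regular infinite $\kappa\leq\cardc$.
\end{theorem}

He showed that $\omega\times\cardc$ never occurs, and he noted that products $\kappa\times\lambda$ of regular uncountable cardinals can be obtained by adapting a construction of Brendle and Shelah~\cite{brendle}. He then asked whether $\omega_1\times\cardc$ can occur when $\cardp>\omega_1$ \cite[Question~4.5]{milovich}. Later he found that a slightly stronger forcing axiom prevents this.

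\begin{theorem}[Milovich~\cite{rectangles}]\label{THMlinked}
Suppose $\kappa$ is regular and infinite and, for some $n$, $\mathrm{MA}_\kappa$ holds for $\sigma$-$n$-linked posets. Then $\kappa\times\cardc$ is not the class of a point of $\omega^*$.
\end{theorem}

In \cite[Section~4]{rectangles} he asked whether $\cardp=\cardc$ already implies that $\cardc$ is the only class of a point of $\omega^*$ that is represented by a product of regular cardinals. The most general earlier existence theorem that we know of is the following.

\begin{theorem}[Benhamou, Cummings, Goldberg, Hayut, and Poveda~\cite{bcghp}]\label{THMbcghp}
For each well-founded $\sigma$-directed partial order $Q$ without a maximum, there is a forcing extension in which some ultrafilter on $\omega$ has a base isomorphic to $Q$.
\end{theorem}

There the order is given first and the extension is built for it. Our main theorem gives a single model of $\cardp=\cardc$ in which every directed set of that model is the class of a P-point, subject only to the two trivial restrictions.

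\begin{theorem}\label{THMmain}
Let $\lambda=\lambda^{<\lambda}$ be uncountable. There is a ccc forcing extension in which $\cardp=\cardc=\lambda$ and the following are equivalent for every directed set $Q$.
\begin{enumerate}
\item\label{ppoint} $Q$ is the class of a P-point of $\omega^*$.
\item\label{selective} $Q$ is the class of $2^\cardc$ selective ultrafilters.
\item\label{sigma} $Q$ is $\sigma$-directed and $\cf(Q)=\cardc$.
\end{enumerate}
Moreover, in this extension every $\sigma$-directed standard partial order on $\cardc$ is isomorphic to a base of a selective ultrafilter.
\end{theorem}

For $\lambda>\omega_1$, the case $Q=\omega_1\times\cardc$ answers the first of Milovich's questions positively and the second negatively. It also shows that ``$\sigma$-$n$-linked'' cannot be replaced by ``$\sigma$-centered'' in Theorem~\ref{THMlinked}. Conversely, for such $\lambda$, Theorem~\ref{THMlinked} shows that the forcing axiom in Theorem~\ref{THMmain} cannot be strengthened to Martin's Axiom for $\sigma$-$n$-linked posets, for any $n$.

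The same method handles classes of cofinality less than $\cardc$.

\begin{theorem}\label{THMsmall}
Let $\omega<\cf(\kappa)=\kappa<\lambda=\lambda^{<\lambda}$. There is a ccc forcing extension in which $\cardb=\cardd=\kappa$, $\cardc=\lambda$, and the following are equivalent for every directed set $Q$ from the ground model.
\begin{enumerate}
\item $Q$ is the class of a P-point of $\omega^*$.
\item $Q$ is the class of a selective ultrafilter.
\item $Q$ is $\sigma$-directed, $\kappa\leq_T Q$, and $\cf(Q)\leq\cardc$.
\end{enumerate}
\end{theorem}

Both theorems are proved in Section~\ref{SECbases}. As in~\cite{blassshelah, brendle, bcghp}, the members of our bases are generic pseudointersections added by an iteration. In Theorem~\ref{THMmain} there are $2^\lambda$ orders to realize and only $\lambda$ stages, so we do not list the orders. Instead we carry along a family of ultrafilters $\mcZ_y$, indexed by binary sequences $y$, such that the truth of ``$X\in\mcZ_y$'' depends on only countably many coordinates of $y$. Along a $\sigma$-directed order, those coordinates can eventually be fixed, and then the next pseudointersection decides $X$. The main point, proved in the next section, is that this countable dependence can be preserved throughout the iteration.

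\section{Systems of ultrafilters}

\begin{definition}
Given a filter $\mcF$ on $\omega$, let $\mbL(\mcF)$ be Laver forcing relative to $\mcF$. A condition is a tree $T$ of finite increasing sequences from $\omega$, with a stem $s$, such that $\{j:t^\frown j\in T\}\in\mcF$ whenever $s\subseteq t\in T$. The order is inclusion.
\end{definition}

The conditions with a given stem form a centered set. Easy density arguments show that the generic branch $\ell$ satisfies $\ran\ell\subseteq^*B$ for all $B\in\mcF$, and that for each $f\in\omega^\omega$ from the ground model,
\begin{equation}\label{EQfast}
\ell(n+1)>f(\ell(n))\quad\text{for all but finitely many }n.
\end{equation}
In particular, $\ell$ is a dominating real.

Let $V$ be the ground model. In this section, $\la\mbP_\xi\ra_{\xi\leq\theta}$ is a finite support iteration, $V_\xi$ is the extension of $V$ by $\mbP_\xi$, and stage $\xi$ forces with $\mbL(\mcF_\xi)$ for some filter $\mcF_\xi\in V_\xi$. Let $A_\xi$ be the range of the branch added at stage $\xi$. Each stage also carries a set $\sigma_\xi\subseteq\xi\times2$ belonging to $V_\xi$. These objects are given by sequences of names in $V$. The iteration is ccc, so every countable set of ordinals in $V_\theta$ is covered by a set that is countable in $V$. Also, if $\cf(\delta)>\omega$, then each real of $V_\delta$ belongs to $V_\xi$ for some $\xi<\delta$.

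\begin{definition}
Regarding functions as sets of pairs, put
\[
Y_\xi=\{y\in 2^\xi\cap V_\xi:\forall\eta<\xi\ \,(y(\eta)=1\Rightarrow\sigma_\eta\subseteq y)\}.
\]
\end{definition}

If $\eta\leq\xi$, then padding an element of $Y_\eta$ with zeros gives an element of $Y_\xi$. The restriction of an element of $Y_\xi$ to $\eta$ need not belong to $V_\eta$, but we have a substitute.

\begin{lemma}\label{LEMcompact}
Suppose $a\subseteq\eta\leq\xi$, $y\in Y_\xi$, and $y\rs a\in V_\eta$. Then $y\rs a$ extends to an element of $Y_\eta$.
\end{lemma}
\begin{proof}
In $V_\eta$, consider the following requirements on $x\in2^\eta$: that $x(\alpha)=y(\alpha)$, for each $\alpha\in a$, and that $x(\alpha)=1\Rightarrow x(\beta)=i$, for each $\alpha<\eta$ and $\la\beta,i\ra\in\sigma_\alpha$. Each defines a clopen set. Any finitely many of them are satisfied by a finite restriction of $y$. Apply compactness in $V_\eta$.
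\end{proof}

\begin{definition}
Let $\mcZ=\la\mcZ_y\ra_{y\in Y_\xi}$ be, in $V_\xi$, a family of points of $\omega^*$, and let $X\in V_\xi$ be a subset of $\omega$. A \emph{support} of $X$ in $\mcZ$ is a set $a\in([\xi]^{\leq\omega})^V$ such that
\[
\forall y,y'\in Y_\xi\quad y\rs a=y'\rs a\ \Rightarrow\ (X\in\mcZ_y\Leftrightarrow X\in\mcZ_{y'}).
\]
We call $\mcZ$ a \emph{$\xi$-system} if every such $X$ has a support in $\mcZ$.
\end{definition}

Any member of $([\xi]^{\leq\omega})^V$ that includes a support is again a support. A $0$-system is just a single ultrafilter.

\begin{definition}
Let $\eta\leq\xi$. A $\xi$-system $\mcZ'$ \emph{extends} an $\eta$-system $\mcZ$ if the following hold whenever $X\in V_\eta$ and $a$ is a support of $X$ in $\mcZ$.
\begin{itemize}
\item[(E1)] The set $a$ is a support of $X$ in $\mcZ'$.
\item[(E2)] If $y\in Y_\eta$, $y'\in Y_\xi$, and $y\rs a=y'\rs a$, then $X\in\mcZ_y\Leftrightarrow X\in\mcZ'_{y'}$.
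\end{itemize}
\end{definition}

Padding with zeros shows that this relation is transitive. Note that (E1) also applies to patterns in $2^a$ that are not in $V_\eta$.

To extend systems, we use the familiar device of evaluating names at nongeneric ultrafilters. If $r$ is an ultrafilter on a complete boolean algebra $\mbB$ and $\dot x$ is a $\mbB$-name for a subset of a given ordinal, then put
\[
\dot x/r=\{\alpha:\bv{\check\alpha\in\dot x}\in r\}.
\]
We use the same notation for characteristic functions. This evaluation commutes with complements and finite intersections, and $\check x/r=x$. Moreover,
\begin{equation}\label{EQagree}
\bv{\dot x\text{ and }\dot x'\text{ agree on }\check a}\in r\quad\Rightarrow\quad\dot x/r\text{ and }\dot x'/r\text{ agree on }a.
\end{equation}

\begin{lemma}\label{LEMsucc}
Suppose $\mcZ$ is a $\xi$-system and $\mcF_\xi\subseteq\mcZ_y$ whenever $\sigma_\xi\subseteq y\in Y_\xi$. Then $\mcZ$ extends to a $(\xi+1)$-system $\mcZ'$ such that $A_\xi\in\mcZ'_y\Leftrightarrow y(\xi)=1$ for all $y\in Y_{\xi+1}$.
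\end{lemma}
\begin{proof}
Work first in $V_\xi$. Let $\mbB$ be the completion of $\mbL(\mcF_\xi)$. For each finite increasing sequence $s$, choose an ultrafilter $r_s$ on $\mbB$ containing all conditions with stem $s$. Given a name $\dot X$ for a subset of $\omega$, set
\[
X^0_s=\dot X/r_s\qquad\text{and}\qquad X^1_s=\{j>\max\ran s:j\in\dot X/r_{s^\frown j}\},
\]
where $\max\emptyset=-1$. Given a name $\dot y$ that is forced to belong to $Y_{\xi+1}$, set $y_s=(\dot y/r_s)\rs\xi$. For $\eta\leq\xi$ and $\la\beta,i\ra\in\sigma_\eta$, we have $\bv{\dot y(\eta)=1}\leq\bv{\dot y(\beta)=i}$. Hence $y_s\in Y_\xi$, and
\begin{equation}\label{EQfilter}
\bv{\dot y(\xi)=1}\in r_s\quad\Rightarrow\quad\sigma_\xi\subseteq y_s\quad\Rightarrow\quad\mcF_\xi\subseteq\mcZ_{y_s}.
\end{equation}

Now work in $V_{\xi+1}$. Let $G\subseteq\mbB$ be the generic filter and $\ell$ the generic branch. For every $b\in G$ and all sufficiently large $n$, we have
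\begin{equation}\label{EQlimit}
b\in r_{\ell\rs n}\qquad\text{and}\qquad\{j:b\in r_{(\ell\rs n)^\frown j}\}\in\mcF_\xi.
\end{equation}
Indeed, choose a tree $T\in G$ below $b$. If $t\in T$ extends the stem of $T$, then the nodes of $T$ comparable with $t$ form a condition below $b$ with stem $t$, so $b\in r_t$. Since $\ell$ is a branch of $T$, this proves \eqref{EQlimit}.

Fix $\mcD\in\omega^*$ in $V_{\xi+1}$. Given $X\subseteq\omega$ and $y\in Y_{\xi+1}$, choose names $\dot X$ and $\dot y$ for them as above, and declare
\[
X\in\mcZ'_y\quad\Leftrightarrow\quad\bigl\{n:X^{y(\xi)}_{\ell\rs n}\in\mcZ_{y_{\ell\rs n}}\bigr\}\in\mcD.
\]
Let us check that the choice of names is irrelevant. The boolean value of the equality of two names for the same object lies in $G$. So, by \eqref{EQagree} and \eqref{EQlimit}, for all large $n$ a change of names leaves $y_{\ell\rs n}$ and $X^0_{\ell\rs n}$ unchanged, and leaves $X^1_{\ell\rs n}$ unchanged on a set in $\mcF_\xi$. This settles the case $y(\xi)=0$. If $y(\xi)=1$, then $\mcF_\xi\subseteq\mcZ_{y_{\ell\rs n}}$ for all large $n$ by \eqref{EQfilter} and \eqref{EQlimit}, which settles this case too.

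Modulo finite sets, each map $\dot X\mapsto X^i_s$ commutes with complements and finite intersections and sends $\check X$ to $X$. Therefore each $\mcZ'_y$ is a nonprincipal ultrafilter. For the canonical name of $A_\xi$, the set $X^0_s$ is $\ran s$ and the set $X^1_s$ is cofinite. Thus $A_\xi\in\mcZ'_y$ if and only if $y(\xi)=1$.

Next we find a support for a given $X$. Fix a name $\dot X$. There are only countably many sets $X^i_s$, so they have a common support $a$ in $\mcZ$. If $y,y'\in Y_{\xi+1}$ agree on $a$, then $y_{\ell\rs n}$ and $y'_{\ell\rs n}$ agree on $a$ for all large $n$, again by \eqref{EQagree} and \eqref{EQlimit}. Hence $a\cup\{\xi\}$ is a support of $X$ in $\mcZ'$.

Finally, let $X\in V_\xi$ have support $a$ in $\mcZ$. Using the name $\check X$, we see that $X\in\mcZ'_y$ if and only if $\{n:X\in\mcZ_{y_{\ell\rs n}}\}\in\mcD$, whatever the value of $y(\xi)$. The argument of the previous paragraph now gives (E1). If $y$ agrees on $a$ with some $x\in Y_\xi$, then so does $y_{\ell\rs n}$ for all large $n$. This gives (E2).
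\end{proof}

\begin{lemma}\label{LEMlimit}
Suppose $\delta$ is a limit ordinal and $\la\mcZ^\xi\ra_{\xi<\delta}\in V_\delta$, where each $\mcZ^\xi$ is a $\xi$-system extending all the earlier ones. Then some $\delta$-system $\mcZ$ extends every $\mcZ^\xi$.
\end{lemma}
\begin{proof}
First suppose $\cf(\delta)=\omega$, and let $\la\xi_n\ra_{n<\omega}$ be increasing and cofinal in $\delta$. Let $\mbB_\xi$ be the completion of $\mbP_\xi$ in $V$, regarded as a complete subalgebra of $\mbB_\delta$, and let $G\subseteq\mbB_\delta$ be the generic filter. For each $n$, choose an ultrafilter $r_n\in V_{\xi_n}$ on $\mbB_\delta$ that includes $G\cap\mbB_{\xi_n}$. Since $\mbP_\delta$ is a direct limit,
\begin{equation}\label{EQeventual}
\text{each $b\in G$ belongs to $r_n$ for all sufficiently large $n$.}
\end{equation}

Given $X\subseteq\omega$ in $V_\delta$ and $y\in Y_\delta$, choose names $\dot X$ and $\dot y$ for them, with $\dot y$ forced to belong to $Y_\delta$. Set $X_n=\dot X/r_n$ and $y_n=(\dot y/r_n)\rs\xi_n$. Both belong to $V_{\xi_n}$. If $\eta<\xi_n$, $y_n(\eta)=1$, and $\la\beta,i\ra\in\sigma_\eta$, then $r_n$ contains both $\bv{\dot y(\eta)=1}$ and $\bv{\la\beta,i\ra\in\dot\sigma_\eta}$, the latter being in $G\cap\mbB_{\xi_n}$. So $y_n(\beta)=i$. This shows that $y_n\in Y_{\xi_n}$. Fix $\mcD\in\omega^*$ in $V_\delta$ and declare
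\[
X\in\mcZ_y\quad\Leftrightarrow\quad\bigl\{n:X_n\in\mcZ^{\xi_n}_{y_n}\bigr\}\in\mcD.
\]
By \eqref{EQagree} and \eqref{EQeventual}, a change of names affects $X_n$ and $y_n$ for only finitely many $n$. It follows as before that $\mcZ_y$ is a well-defined nonprincipal ultrafilter.

Given $\dot X$, choose $a\in([\delta]^{\leq\omega})^V$ including, for each $n$, a support of $X_n$ in $\mcZ^{\xi_n}$. If $y,y'\in Y_\delta$ agree on $a$, then $y_n$ and $y'_n$ agree on $a\cap\xi_n$ for all large $n$. So $a$ is a support of $X$ in $\mcZ$, and $\mcZ$ is a $\delta$-system.

Now let $\eta<\delta$ and let $X\in V_\eta$ have support $a$ in $\mcZ^\eta$. Use a $\mbB_\eta$-name for $X$. Whenever $\xi_n\geq\eta$, we have $X_n=X$, and $a$ is a support of $X$ in $\mcZ^{\xi_n}$. So the argument just given yields (E1). Suppose $y\in Y_\delta$ agrees on $a$ with $x\in Y_\eta$. Using a $\mbB_\eta$-name for $x$, we see that $y_n$ agrees with $x$ on $a$ for all large $n$. For these $n$ we have $X\in\mcZ^{\xi_n}_{y_n}\Leftrightarrow X\in\mcZ^\eta_x$. This yields (E2).

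Now suppose $\cf(\delta)>\omega$. Given $X\subseteq\omega$ in $V_\delta$ and $y\in Y_\delta$, call $\la\eta,a,x\ra$ a \emph{witness} for $\la X,y\ra$ if $\eta<\delta$, $X\in V_\eta$, $a$ is a support of $X$ in $\mcZ^\eta$, $x\in Y_\eta$, and $x\rs a=y\rs a$. If $a$ is a support of $X$ at some stage below $\delta$, then it remains one at all later stages below $\delta$, and $y\rs a\in V_\eta$ for all large $\eta<\delta$. By Lemma~\ref{LEMcompact}, there are witnesses with second coordinate $a$ and any sufficiently large first coordinate.

Declare $X\in\mcZ_y$ if $X\in\mcZ^\eta_x$ for a witness $\la\eta,a,x\ra$. Two witnesses $\la\eta_0,a_0,x_0\ra$ and $\la\eta_1,a_1,x_1\ra$ give the same answer, since by (E2) each agrees with a witness of the form $\la\eta,a_0\cup a_1,x\ra$ with $\eta\geq\eta_0,\eta_1$. For fixed $y$, any finitely many sets have a common witness, so $\mcZ_y$ is a nonprincipal ultrafilter. If $a$ is a support of $X$ in some $\mcZ^\eta$ and $y\rs a=y'\rs a$, then $\la X,y\ra$ and $\la X,y'\ra$ have a common witness. Hence $\mcZ$ is a $\delta$-system and (E1) holds. Condition (E2) holds by definition.
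\end{proof}

\begin{definition}
The iteration is \emph{guided} if it comes with names for $\xi$-systems $\mcZ^\xi$, for $\xi\leq\theta$, each extending the earlier ones, such that the following hold for all $\xi<\theta$.
\begin{itemize}
\item $\mcF_\xi\subseteq\mcZ^\xi_y$ whenever $\sigma_\xi\subseteq y\in Y_\xi$.
\item $A_\xi\in\mcZ^{\xi+1}_y\Leftrightarrow y(\xi)=1$ for all $y\in Y_{\xi+1}$.
\end{itemize}
Stage $\xi$ is \emph{full} if $\mcF_\xi=\bigcap\{\mcZ^\xi_y:\sigma_\xi\subseteq y\in Y_\xi\}$. If there is no such $y$, we take this intersection to mean the cofinite filter.
\end{definition}

By Lemmas~\ref{LEMsucc} and~\ref{LEMlimit} and the maximum principle, we can build guided iterations of any length by recursion. At each stage $\xi>0$, we are free to take either of two actions.
\begin{itemize}
\item[(a)] Choose any $\sigma_\xi\subseteq\xi\times2$ in $V_\xi$, and make the stage full.
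\item[(b)] Choose any filter $\mcF_\xi\in V_\xi$, and set $\sigma_\xi=\{\la0,0\ra,\la0,1\ra\}$.
\end{itemize}
Action (b) is permitted because no function includes this $\sigma_\xi$. At stage $0$ we take action (a).

In a guided iteration, $\{\eta\}$ is a support of $A_\eta$ in $\mcZ^{\eta+1}$. By Lemma~\ref{LEMcompact} and (E2), it follows that
\begin{equation}\label{EQbit}
A_\eta\in\mcZ^\xi_y\ \Leftrightarrow\ y(\eta)=1\qquad\text{whenever }\eta<\xi\leq\theta\text{ and }y\in Y_\xi.
\end{equation}

\section{Bases}\label{SECbases}

The next lemma is applied entirely in the final model. The order $Q$ need not have been anticipated during the iteration.

\begin{lemma}\label{LEMbase}
Consider a guided iteration of length $\theta$, where $\cf(\theta)>\omega$, and work in $V_\theta$. Let $Q$ be a $\sigma$-directed partial order and let $q\mapsto\xi_q$ be an injection of $Q$ into $\theta$ with range $\Xi$. Assume the following.
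\begin{enumerate}
\item\label{hypfull} Each stage $\xi_q$ is full, and
\[
\sigma_{\xi_q}=(\{\xi_p:p<q\}\times\{1\})\cup(N_q\times\{0\})
\]
for some set $N_q$ disjoint from $\Xi$.
\item\label{hypcover} Every countable subset of $\theta$ is included in $\dom\sigma_{\xi_q}$ for some $q\in Q$.
\end{enumerate}
Then $q\mapsto A_{\xi_q}$ is an isomorphism of $Q$ onto a base of a selective ultrafilter $\mcU$. Moreover, $\Xi=\{\xi<\theta:A_\xi\in\mcU\}$.
\end{lemma}
\begin{proof}
Write $B_q=A_{\xi_q}$. For each downward closed $J\subseteq Q$, let $y_J\in2^\theta$ be the characteristic function of $\{\xi_q:q\in J\}$. By (\ref{hypfull}), we have $y_J\in Y_\theta$. Set $\mcU=\mcZ^\theta_{y_Q}$. By \eqref{EQbit}, $A_\xi\in\mcU$ if and only if $\xi\in\Xi$.

Each $\sigma_{\xi_q}$ is a restriction of $y_Q$ and belongs to $V_{\xi_q}$. By Lemma~\ref{LEMcompact}, it extends to an element of $Y_{\xi_q}$. So the intersection defining $\mcF_{\xi_q}$ is over a nonempty family.

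If $p<q$, then $B_p\in\mcF_{\xi_q}$ by (\ref{hypfull}) and \eqref{EQbit}, so $B_p\supseteq^*B_q$. If $p\not\leq q$, let $J=\{r\in Q:r\leq q\}$. Then $B_q\setminus B_p\in\mcZ^\theta_{y_J}$ by \eqref{EQbit}, so $B_p\not\supseteq^*B_q$. Thus $q\mapsto B_q$ is an order embedding of $Q$ into $\la\mcU,\supseteq^*\ra$.

To see that its range is a base, let $X\in\mcU$. Choose $\eta<\theta$ with $X\in V_\eta$, and a support $a$ of $X$ in $\mcZ^\eta$. By (\ref{hypcover}), there is $q$ with $a\cup\{\eta\}\subseteq\dom\sigma_{\xi_q}$. Then $\eta<\xi_q$, so $a$ is a support of $X$ in $\mcZ^{\xi_q}$ by (E1). All elements of $Y_{\xi_q}$ that include $\sigma_{\xi_q}$ agree on $a$. Since stage $\xi_q$ is full, either $X$ or $\omega\setminus X$ belongs to $\mcF_{\xi_q}$ and therefore almost includes $B_q$. As $X$ and $B_q$ are both in $\mcU$, we have $X\supseteq^*B_q$.

Since $Q$ is $\sigma$-directed, $\mcU$ is a P-point. It remains to show that each finite-to-one $g\in\omega^\omega$ is injective on a member of $\mcU$. Choose $q$ with $g\in V_{\xi_q}$. Applying \eqref{EQfast} at stage $\xi_q$ to $f(m)=\max\{k:\exists i\leq m\ \,g(k)=g(i)\}$, we find that $g$ is injective on a cofinite subset of $B_q$.
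\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMmain}]
Note that $\lambda$ is regular. We build a guided iteration of length $\lambda$. Since $\lambda^{<\lambda}=\lambda$, each $\mbP_\xi$ has a dense subset of size at most $\lambda$ and forces $\lambda^{<\lambda}=\lambda$. In particular, $\cardc\leq\lambda$ in $V_\lambda$. Every subset of $\lambda\times2$ or of $\mathcal{P}(\omega)$ in $V_\lambda$ that has size less than $\lambda$ appears at an intermediate stage, and $\lambda$ names suffice to represent all these sets. So the usual bookkeeping, using actions (a) and (b), ensures the following in $V_\lambda$.
\begin{itemize}
\item[(i)] Every $\sigma\in[\lambda\times2]^{<\lambda}$ equals $\sigma_\xi$ for cofinally many full stages $\xi$.
\item[(ii)] Every family of fewer than $\lambda$ subsets of $\omega$ whose finite intersections are infinite is included in some $\mcF_\xi$.
\end{itemize}
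Work in $V_\lambda$. By (ii), $\cardp=\cardc=\lambda$. Hence (\ref{ppoint}) implies (\ref{sigma}). Trivially, (\ref{selective}) implies (\ref{ppoint}). By Lemma~\ref{LEMstandard}, it now suffices to show that every $\sigma$-directed standard partial order $\preceq$ on $\lambda$ is isomorphic to bases of $2^\lambda$ selective ultrafilters.

Using (i), recursively choose an increasing sequence $\la\xi_\alpha\ra_{\alpha<\lambda}$ of full stages such that
\[
\sigma_{\xi_\alpha}=(\{\xi_\beta:\beta\prec\alpha\}\times\{1\})\cup(N_\alpha\times\{0\}),\quad\text{where }N_\alpha=\alpha\setminus\{\xi_\beta:\beta<\alpha\}.
\]
This makes sense because $\preceq$ is standard. Let $\Xi=\{\xi_\alpha:\alpha<\lambda\}$. Since $\xi_\beta\geq\beta$ for all $\beta$, we have $N_\alpha=\alpha\setminus\Xi$. So hypothesis (\ref{hypfull}) of Lemma~\ref{LEMbase} holds.

For hypothesis (\ref{hypcover}), let $a\subseteq\lambda$ be countable and choose $\gamma<\lambda$ with $a\subseteq\gamma$. Let $\alpha$ be a $\preceq$-upper bound of $\{\gamma\}\cup\{\beta:\xi_\beta\in a\}$. Then $\alpha\geq\gamma$, so $a\setminus\Xi\subseteq N_\alpha$. If $\xi_\beta\in a$, then $\beta\preceq\alpha$ and $\beta<\gamma$, so $\beta\prec\alpha$. Thus $a\subseteq\dom\sigma_{\xi_\alpha}$.

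Lemma~\ref{LEMbase} now gives a selective ultrafilter with a base isomorphic to $\la\lambda,\preceq\ra$, and $\Xi$ can be recovered from this ultrafilter. There are $\lambda$ choices for $\xi_\alpha$ at each step of the recursion, so we obtain $2^\lambda$ such ultrafilters.
\end{proof}

For Theorem~\ref{THMsmall} we need one more well-known restriction.

\begin{lemma}[folklore]\label{LEMscale}
If $\cardb=\cardd=\kappa$, then $\kappa\leq_T\la\mcU,\supseteq^*\ra$ for all $\mcU\in\omega^*$.
\end{lemma}
\begin{proof}
Let $\la f_\alpha\ra_{\alpha<\kappa}$ be a $\leq^*$-increasing dominating sequence of strictly increasing functions. By taking alternate pieces of a sufficiently coarse interval partition, choose $X_\alpha\in\mcU$ disjoint from $[n,f_\alpha(n)]$ for infinitely many $n$. Fix $B\in\mcU$. If $B\subseteq^*X_\alpha$, then $f_\alpha$ fails to dominate $n\mapsto\min(B\setminus n)$. This happens for only boundedly many $\alpha$, so $\alpha\mapsto X_\alpha$ is a Tukey map.
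\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMsmall}]
We build a guided iteration whose length $\theta$ is the ordinal product $\lambda\cdot\kappa$. All stages are full, and $\la\sigma_\xi\ra_{\xi<\theta}\in V$. For $i<\kappa$, let $I_i=[\lambda\cdot i,\lambda\cdot(i+1))$. Using $\lambda^{<\lambda}=\lambda$, arrange that for all $s,t\in[\lambda\cdot(i+1)]^{<\lambda}$ in $V$, each of
\[
(s\times\{1\})\cup(t\times\{0\})\qquad\text{and}\qquad(s\times\{1\})\cup\bigl(((\lambda\cdot i)\setminus t)\times\{0\}\bigr)
\]
equals $\sigma_\xi$ for cofinally many $\xi\in I_i$. Each stage adds a real, so counting names gives $\cardc=\lambda$ in $V_\theta$. The branches added at the stages $\lambda\cdot i$ form a $\leq^*$-increasing dominating sequence of length $\kappa$. Hence $\cardb=\cardd=\kappa$. By Lemma~\ref{LEMscale}, (1) implies (3). Again (2) trivially implies (1).

Suppose $Q\in V$ satisfies (3) in $V_\theta$. By the ccc, its cofinality $\mu$ in $V$ is at most $\lambda$. By Lemma~\ref{LEMstandard}, applied in $V$, we may assume that $Q$ is a standard partial order $\preceq$ on $\mu$. Since $Q\equiv_T\kappa\times Q$ in $V_\theta$, it suffices to apply Lemma~\ref{LEMbase} to $\kappa\times Q$.

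Working in $V$, choose stages $\xi_{i,\alpha}\in I_i$, increasing in $\alpha$, by lexicographic recursion on $\la i,\alpha\ra\in\kappa\times\mu$. Let $\Xi$ denote the set of all stages chosen. When we reach $\la i,\alpha\ra$, the set $\Xi\cap(\lambda\cdot i)$ is already known. Put
\[
N_{i,\alpha}=
\begin{cases}
(\lambda\cdot i)\setminus\Xi&\text{if }\mu<\lambda,\\
\{\lambda\cdot j+\gamma:j<i,\ \gamma<\alpha\}\setminus\Xi&\text{if }\mu=\lambda,
\end{cases}
\]
and let $s$ be the set of $\xi_{j,\beta}$ such that $\la j,\beta\ra$ is strictly below $\la i,\alpha\ra$ in $\kappa\times Q$. The set $s$ has size less than $\lambda$. So does $\Xi\cap(\lambda\cdot i)$ in the first case, and so does $N_{i,\alpha}$ in the second. We may therefore choose $\xi_{i,\alpha}$ with
\[
\sigma_{\xi_{i,\alpha}}=(s\times\{1\})\cup(N_{i,\alpha}\times\{0\}).
\]
This secures hypothesis (\ref{hypfull}) of Lemma~\ref{LEMbase}.

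Given a countable $a\subseteq\theta$ in $V_\theta$, choose $i<\kappa$ with $a\subseteq\lambda\cdot i$. Choose $\alpha<\mu$ such that $\beta\preceq\alpha$ whenever $\xi_{j,\beta}\in a$. If $\mu=\lambda$, then, since $\preceq$ is standard, we may also arrange that $\gamma<\alpha$ whenever $\gamma<\lambda$ and $\lambda\cdot j+\gamma\in a$. In either case $a\subseteq\dom\sigma_{\xi_{i,\alpha}}$, so hypothesis (\ref{hypcover}) holds.
\end{proof}

If $Q$ is $\sigma$-directed and has no maximum, then the least size $\kappa$ of an unbounded subset of $Q$ is regular and uncountable. Moreover, $Q$ has an unbounded increasing $\kappa$-sequence, so $\kappa\leq_T Q$ in every extension. Thus, over a model of GCH, every Tukey class covered by Theorem~\ref{THMbcghp} occurs in one of the models of Theorem~\ref{THMsmall}.

Theorem~\ref{THMmain} also has consequences for ultrafilters ordered by $\supseteq$, as in~\cite{isbell, dt}, and for non-P-points.

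\begin{corollary}
In the model of Theorem~\ref{THMmain}, let $Q$ be $\sigma$-directed with $\cf(Q)=\cardc$.
\begin{enumerate}
\item There is a selective $\mcU$ such that, for every $\sigma$-directed $R$, we have $R\leq_T\la\mcU,\supseteq\ra$ if and only if $R\leq_T Q$.
\item For every $\mcV\in\omega^*$, the product $\la\mcV,\supseteq\ra\times Q$ is the class of a point of $\omega^*$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\mcU$ be a selective ultrafilter of class $Q$. The identity is a Tukey map from $\la\mcU,\supseteq^*\ra$ to $\la\mcU,\supseteq\ra$. Conversely, every $\supseteq^*$-bounded subset of $\mcU$ is a countable union of $\supseteq$-bounded sets. So a Tukey map from a $\sigma$-directed set to $\la\mcU,\supseteq\ra$ is also a Tukey map to $\la\mcU,\supseteq^*\ra$. This proves (1).

For (2), let $\mcW=\{X\subseteq\omega^2:\{m:X_m\in\mcU\}\in\mcV\}$, where $X_m=\{k:\la m,k\ra\in X\}$. The map
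\[
\la A,B,f\ra\mapsto\{\la m,k\ra\in A\times B:k>m+f(m)\}
\]
is monotone from $\la\mcV,\supseteq\ra\times\la\mcU,\supseteq^*\ra\times\la\omega^\omega,\leq^*\ra$ to $\la\mcW,\supseteq^*\ra$. Its range is cofinal because $\mcU$ is a P-point. Also, $\la\omega^\omega,\leq^*\ra\equiv_T\cardc\leq_T Q$ by Lemma~\ref{LEMscale}. Hence $\la\mcW,\supseteq^*\ra\leq_T\la\mcV,\supseteq\ra\times Q$.

For the reverse inequality, fix $X\in\mcW$. If $X\subseteq^*A\times\omega$, then $\{m:X_m\in\mcU\}\subseteq A$. If $X\subseteq^*\omega\times B$, then $X_m\subseteq^*B$ for all $m$. So $A\mapsto A\times\omega$ and $B\mapsto\omega\times B$ are Tukey maps into $\la\mcW,\supseteq^*\ra$ from $\la\mcV,\supseteq\ra$ and $\la\mcU,\supseteq^*\ra$, respectively.
\end{proof}

\section{Questions}

Theorem~\ref{THMmain} gives the largest conceivable collection of classes of P-points under $\cardp=\cardc$. Theorem~\ref{THMmilovich} suggests a candidate for the smallest.

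\begin{question}
Is it consistent with $\cardp=\cardc>\omega_1$ that every P-point has class $[\cardc]^{<\kappa}$ for some regular $\kappa\leq\cardc$? Does PFA imply this?
\end{question}

\begin{question}
Is there a model of $\cardb=\cardd<\cardc$ in which the equivalence of Theorem~\ref{THMsmall} holds for all directed sets?
\end{question}

Our results do not classify the non-P-points.

\begin{question}
Which directed sets are classes of non-P-points in the model of Theorem~\ref{THMmain}?
\end{question}

\begin{thebibliography}{99}

\bibitem{bell} M. G. Bell, \emph{On the combinatorial principle $P(\mathfrak{c})$}, Fund. Math. \textbf{114} (1981), 149--157.

\bibitem{bcghp} T. Benhamou, J. Cummings, G. Goldberg, Y. Hayut, and A. Poveda, \emph{Isomorphism classes of generating sets}, arXiv:2504.18381.

\bibitem{blass} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, Handbook of Set Theory, Springer, 2010, 395--489.

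\bibitem{blassshelah} A. Blass and S. Shelah, \emph{Ultrafilters with small generating sets}, Israel J. Math. \textbf{65} (1989), 259--271.

\bibitem{brendle} J. Brendle and S. Shelah, \emph{Ultrafilters on $\omega$---their ideals and their cardinal characteristics}, Trans. Amer. Math. Soc. \textbf{351} (1999), 2643--2674.

\bibitem{cz} J. Cancino-Manr\'iquez and J. Zapletal, \emph{On the Isbell problem}, arXiv:2410.08699.

\bibitem{dt} N. Dobrinen and S. Todor\v cevi\'c, \emph{Tukey types of ultrafilters}, Illinois J. Math. \textbf{55} (2011), 907--951.

\bibitem{isbell} J. R. Isbell, \emph{The category of cofinal types. II}, Trans. Amer. Math. Soc. \textbf{116} (1965), 394--416.

\bibitem{milovich} D. Milovich, \emph{Tukey classes of ultrafilters on $\omega$}, Topology Proc. \textbf{32} (2008), 351--362. Numbering follows arXiv:0807.3978.

\bibitem{rectangles} D. Milovich, \emph{Forbidden rectangles in compacta}, Topology Appl. \textbf{159} (2012), 3180--3189; arXiv:1208.3635.

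\bibitem{tukey} J. W. Tukey, \emph{Convergence and Uniformity in Topology}, Princeton University Press, 1940.

\end{thebibliography}

\end{document}
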